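\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{examp}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{prob}[thm]{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\scal}{\mathrm{scal}}

\title{Echolocation on spheres and exotic spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We answer the echolocation question of Wyman and Xi in the negative for simply connected closed manifolds. For every $n\geq3$, there are metrics on $S^n$, arbitrarily close to the round one, with an $(n-2)$-sphere of points that all have the pointwise Weyl counting function of the round sphere, although no two of them are related by an isometry. We also determine all closed manifolds that can contain an isometric copy of the unit $a$-sphere consisting of such points: they are exactly the twisted spheres in the $(a+1)$-st Gromoll group. In particular, every exotic sphere of dimension at least seven sounds round along a circle, for a suitable metric.
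\end{abstract}

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\geq2$, and let $\{e_j\}$ be an orthonormal basis of eigenfunctions, $\Delta e_j=-\lambda_j^2e_j$. The \emph{pointwise Weyl counting function} at $p\in M$ is
$$N_p(\lambda)=\sum_{\lambda_j\leq\lambda}|e_j(p)|^2 .$$
It records the frequencies and intensities heard when $M$ is struck at $p$, and it carries the same information as the value $K(t,p,p)$, $t>0$, of the heat kernel. Two points are \emph{cospectral} if their counting functions agree, and \emph{similar} if an isometry takes one to the other. We call $p$ a \emph{round point} if $N_p$ is the counting function of a point of the unit sphere $S^n$. A \emph{round $a$-sphere} in $M$ is a distance-preserving map $\iota:S^a\to M$ whose image consists of round points. Thus a round $0$-sphere is a pair of round points at distance $\pi$.

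Wyman and Xi \cite{WX23} asked whether cospectral points must be similar. This is the \emph{echolocation problem}. Wang, Wyman and Xi \cite{WWX24} proved that the counting functions at all points determine the metric when the spectrum is simple. Recently, Fan, Kong and Xi \cite{FKX26} found cospectral, non-similar points on hyperbolic surfaces and on lens spaces, by a pointwise version of Sunada's method. These manifolds have nontrivial fundamental group, and we know of no simply connected closed example in the literature.

A related question is whether spectral data detect an exotic smooth structure on a sphere. Cavenaghi, do \'O and Speran\c{c}a \cite{CDS24} showed that certain homotopy spheres with group actions cannot be distinguished by the spectrum on invariant functions. It is natural to ask the same for the counting functions, which are defined without any symmetry.

We treat both questions with one construction. Our first result is the following.

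\begin{thm}\label{echo}
For every $n\geq3$, each $C^\infty$ neighborhood of the round metric on $S^n$ contains a metric with a round $(n-2)$-sphere, no two distinct points of which are similar. In particular, echolocation fails on simply connected manifolds of positive curvature in every dimension $n\geq3$.
\end{thm}

The dimension $n-2$ cannot be raised, and the manifolds that carry round spheres of a given dimension can be classified. The answer involves the Gromoll filtration \cite{Gr66}
$$\Gamma^n_1\supset\Gamma^n_2\supset\cdots\supset\Gamma^n_{n-1}$$
of the twisted $n$-spheres, whose definition is recalled in Section 2.

\begin{thm}\label{main}
Let $M$ be a closed connected smooth $n$-manifold.

(1) For $0\leq a\leq n-2$, there is a metric on $M$ with a round $a$-sphere if and only if $M$ is diffeomorphic to a member of $\Gamma^n_{a+1}$. If $a\geq1$, the metric can then be chosen so that no two distinct points of this sphere are similar.

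(2) If $(M,g)$ contains a round $(n-1)$-sphere, then it is isometric to the unit sphere.
\end{thm}

No curvature or symmetry assumption is made here. Theorems of Smale and Cerf give the following consequence.

\begin{cor}\label{homotopy}
Every homotopy $n$-sphere with $n\geq5$ has a metric with a circle of round points, no two of which are similar.
\end{cor}

\begin{rem}
These results concern the sound at the points of a submanifold. We do not decide whether an exotic sphere and a standard sphere can have the same full Laplace spectrum.
\end{rem}

Counterexamples to echolocation are not confined to spheres.

\begin{thm}\label{homog}
Every compact simply connected homogeneous space of dimension at least $3$ has a Riemannian metric with a pair of cospectral, non-similar points.
\end{thm}

The existence proof uses a device of Qian and Tang \cite{QT15}, who built on Weinstein's metrics on twisted spheres (see \cite{Be78}). To make a function isoparametric, they render a gluing map volume preserving by Moser's theorem and then rescale the level sets conformally. We do this for a map to $\R^{a+1}$, keeping the exact equations satisfied by the coordinate functions of the round sphere. Changing a connection without affecting the Laplacian on invariant functions is familiar from the construction of isospectral metrics \cite{Go01}. The converse direction rests on finite propagation speed, used as in the boundary control method \cite{KKL01}.

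Section 2 contains the construction. In Section 3 we break its symmetry, prove Theorem \ref{echo} and Corollary \ref{homotopy}, and give examples. Section 4 completes the proof of Theorem \ref{main}, and Section 5 proves Theorem \ref{homog}.

\section{The basic construction}

We begin with a criterion for a point to be round. Write the heat kernel of the unit sphere as $k(t,\langle x,y\rangle)$. By its expansion in Gegenbauer polynomials, $k$ is smooth on $(0,\infty)\times[-1,1]$, and
\begin{equation}\label{heat}
\partial_tk=(1-s^2)\,\partial_s^2k-ns\,\partial_sk .
\end{equation}
Let $V=\Vol(S^n)$, and let $m(r)$ be the volume of a ball of radius $r$ in $S^n$.

\begin{lem}\label{radial}
Suppose that $f\in C^\infty(M)$ satisfies
$$|\nabla f|^2=1-f^2,\qquad \Delta f=-nf,\qquad f^{-1}(1)=\{p\}.$$
Then $f=\cos d(p,\cdot)$ and $K(t,p,\cdot)=k(t,f)$. In particular, $p$ is round.
\end{lem}

\begin{proof}
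The function $\theta=\arccos f$ has a unit gradient where $|f|<1$. Hence it is $1$-Lipschitz, and $\theta\leq d(p,\cdot)$. If $0<\theta(z)<\pi$, the integral curve of $-\nabla\theta$ from $z$ converges to $p$ and has length $\theta(z)$. So $\theta=d(p,\cdot)$ on $\{f>-1\}$. This set is dense because $\Delta f=-nf$, and the first assertion follows.

The identities $\int_M\Delta(f^j)=0$ say that
$$\int_Mf=0,\qquad (j+n-1)\int_Mf^j=(j-1)\int_Mf^{j-2}\quad(j\geq2).$$
They determine the distribution of $f$ up to a constant factor, and they also hold for a coordinate function on $S^n$. Thus $\Vol\,B_r(p)=C\,m(r)$ for $0<r\leq\pi$. Letting $r\to0$ gives $C=1$.

By \eqref{heat}, the positive function $k(t,f)$ solves the heat equation on $M$. Its integral over each $B_r(p)$ is the same as on the sphere. Therefore it converges to $\delta_p$ as $t\to0$, and it equals $K(t,p,\cdot)$.
\end{proof}

Next we describe the manifolds. Let $n=a+b+1$ with $a\geq0$ and $b\geq1$, and regard $S^n$ as the unit sphere in $\R^{a+1}\times\R^{b+1}$, with coordinates $(y,z)$. Put
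$$B=\{y\in\R^{a+1}:|y|<1\},\qquad w(y)=\sqrt{1-|y|^2}.$$
The map $(y,v)\mapsto(y,w(y)v)$ identifies $B\times S^b$ with $\{z\neq0\}$. The round metric becomes $g_B+w^2h_0$, where $g_B$ is the metric of a hemisphere and $h_0$ is the round metric of $S^b$. Denote the Riemannian measure of $h_0$ by $\mu_0$.

Given a smooth family $\psi:S^a\to\Diff(S^b)$, let $\Sigma_\psi$ be the closed manifold obtained from
$$U_0=B\times S^b\qquad\text{and}\qquad U_1=\{(y,z)\in S^n:y\neq0\}$$
by the identification
$$(y,v)\sim\big(y,\,w(y)\,\psi_{y/|y|}(v)\big),\qquad y\neq0 .$$
Equivalently, $\Sigma_\psi$ is $D^{a+1}\times S^b$ glued to $S^a\times D^{b+1}$ along $(x,v)\mapsto(x,\psi_x(v))$. Its diffeomorphism type depends only on the homotopy class of $\psi$. The coordinate $y$ defines a smooth map
$$\Phi:\Sigma_\psi\to\R^{a+1},$$
and for $x\in S^a$ the set $\Phi^{-1}(x)$ is the single point $\iota(x)=(x,0)\in U_1$.

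We shall use the standard fact that composition gives a weak homotopy equivalence
\begin{equation}\label{split}
O(b+1)\times\Diff(D^b,\partial)\longrightarrow\Diff(S^b),
\end{equation}
where $\Diff(D^b,\partial)$ consists of the diffeomorphisms supported in a fixed disc. A family of orthogonal maps extends over $U_1$, and a constant family extends over $U_0$. Hence the manifolds $\Sigma_\psi$ are exactly those arising from classes in $\pi_a\Diff(D^b,\partial)$. Such a class is represented by a diffeomorphism of $D^a\times D^b=D^{n-1}$, and $\Sigma_\psi$ is the corresponding twisted sphere. These twisted spheres form, by definition, the \emph{Gromoll group} $\Gamma^n_{a+1}$.

\begin{thm}\label{construction}
Each $\Sigma_\psi$ has a metric $g$ such that, for all $x\in S^a$ and $q\in\Sigma_\psi$,
\begin{equation}\label{kernel}
d(\iota(x),q)=\arccos\langle x,\Phi(q)\rangle,\qquad K(t,\iota(x),q)=k\big(t,\langle x,\Phi(q)\rangle\big).
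\end{equation}
In particular, $\iota$ is a round $a$-sphere. Over $\{|y|<1/2\}$, the metric is $g_B+w^2h_0$.
\end{thm}

\begin{proof}
We proceed in three steps.

\medskip\noindent\textbf{Step 1:} We arrange that every $\psi_x$ preserves $\mu_0$.

The measures $\psi_x^*\mu_0$ and $\mu_0$ have the same total mass. Moser's theorem \cite{Mo65} provides an isotopy $\eta_{x,t}$ of $S^b$, starting at the identity, with $\eta_{x,1}^*\psi_x^*\mu_0=\mu_0$. Its generating vector field can be obtained by solving a Poisson equation for $h_0$, so the isotopy can be taken smooth in $x$. We replace $\psi_x$ by $\psi_x\circ\eta_{x,1}$, which does not change the homotopy class of $\psi$.

\medskip\noindent\textbf{Step 2:} We describe a class of metrics on $U_0$.

Suppose we are given, smoothly in $y\in B$,

(i) a metric $h_y$ on $S^b$ with Riemannian measure $\mu_0$;

(ii) a linear map $X\mapsto\xi_X$ from $T_yB$ to the $\mu_0$-divergence-free vector fields on $S^b$.

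Define $g$ by declaring the vectors $X+\xi_X$ orthogonal to the fibers, with $|X+\xi_X|=|X|_{g_B}$, and by giving the fiber over $y$ the metric $w^2h_y$. The Riemannian measure of $g$ is $w^b\,\mathrm{vol}_{g_B}\otimes\mu_0$. For $F\in C^\infty(B)$, the gradient of $F\circ\Phi$ is $X+\xi_X$ with $X=\nabla^BF$. Its vertical part has no divergence, so
$$|\nabla(F\circ\Phi)|^2=|\nabla^BF|^2\circ\Phi,\qquad \Delta(F\circ\Phi)=\big(w^{-b}\,\mathrm{div}_B(w^b\nabla^BF)\big)\circ\Phi .$$
The right-hand sides do not involve $h_y$ or $\xi$, and therefore they are the same as on the round sphere. Taking $F(y)=\langle x,y\rangle$ with $x\in S^a$, we find that $f_x=\langle x,\Phi\rangle$ satisfies
\begin{equation}\label{iso}
|\nabla f_x|^2=1-f_x^2,\qquad\Delta f_x=-nf_x .
\end{equation}

\medskip\noindent\textbf{Step 3:} We choose the data so that $g$ extends to $\Sigma_\psi$.

Over $B\setminus\{0\}$, the round metric of $U_1$ is of the form in Step 2, with
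$$h'_y=\psi_{y/|y|}^*h_0,\qquad \xi'_X=-(d\psi_{y/|y|})^{-1}\big(\partial_X\psi_{y/|y|}\big).$$
Conditions (i) and (ii) hold by Step 1. Take a smooth function $\chi:B\to[0,1]$ that vanishes for $|y|\leq1/2$ and equals $1$ for $|y|\geq3/4$. Set
$$\xi_X=\chi\,\xi'_X,\qquad h_y=e^{2u}\big((1-\chi)h_0+\chi h'_y\big),$$
where $u$ is the unique function on $B\times S^b$ for which (i) holds. It is smooth, and it vanishes wherever $\chi$ is $0$ or $1$. The resulting metric agrees with the round metric of $U_1$ for $|y|\geq3/4$, so it extends smoothly to $\Sigma_\psi$.

By continuity, \eqref{iso} holds everywhere. Moreover, $f_x^{-1}(1)=\{\iota(x)\}$. Lemma \ref{radial} now gives \eqref{kernel}.
\end{proof}

\section{Applications and examples}

The data in Step 2 can still be varied. We use this freedom to make the points of $\iota(S^a)$ pairwise non-similar.

Recall O'Neill's formula for the scalar curvature of a Riemannian submersion \cite[9.37]{Be87}. It expresses $\scal+|A|^2$ through the scalar curvatures of the base and fibers, the second fundamental form of the fibers, and the divergence of their mean curvature vector. Here $|A|^2=\frac14\sum_{i,j}|[X_i,X_j]^{\mathrm{vert}}|^2$ for an orthonormal horizontal frame $\{X_i\}$.

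\begin{prop}\label{asym}
If $a\geq1$, the metric in Theorem \ref{construction} has arbitrarily $C^\infty$-small perturbations for which \eqref{kernel} still holds and no two distinct points of $\iota(S^a)$ are similar.
\end{prop}

\begin{proof}
Choose a basis $y_0,\dots,y_a$ of $\R^{a+1}$ with $|y_j|<1/2$. There is $c>0$ such that $\max_j|\langle v,y_j\rangle|\geq c|v|$ for all $v$. Let $D_j\subset\{|y|<1/2\}$ be pairwise disjoint Euclidean balls centered at $y_j$, of radius less than $c/2$. Since $\dim B\geq2$, there are $1$-forms $\alpha_j$, compactly supported in $D_j$, with $d\alpha_j\not\equiv0$. Fix a nonzero Killing field $\zeta$ of $(S^b,h_0)$, and replace $\xi_X$ by
$$\xi_X+\sum_j\varepsilon_j\alpha_j(X)\,\zeta .$$
Conditions (i) and (ii) remain valid, and the metric is unchanged near $\iota(S^a)$. Hence \eqref{kernel} holds for all values of the $\varepsilon_j$.

Let $s_0$ be the unperturbed scalar curvature, which equals $n(n-1)$ over each $D_j$. Since $\zeta$ is a Killing field, the only term of O'Neill's formula that changes is $|A|^2$. The new scalar curvature is thus
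$$s=s_0-\sum_j\varepsilon_j^2Q_j,\qquad Q_j=\tfrac14\,w^2|\zeta|_{h_0}^2\sum_{i,l}d\alpha_j(E_i,E_l)^2,$$
where $\{E_i\}$ is an orthonormal frame of $g_B$. Put $m_j=n(n-1)-\varepsilon_j^2\max Q_j$. By Sard's theorem, we can choose $\varepsilon_0,\varepsilon_1,\dots,\varepsilon_a>0$ successively, as small as we wish, so that
$$m_0<m_1<\dots<m_a$$
and so that $m_j$ is not a critical value of $s_0-\sum_{i<j}\varepsilon_i^2Q_i$.

Let $Z_j$ be the set of critical points of $s$ with value $m_j$. It is invariant under all isometries. It contains no point outside the supports of $Q_j,\dots,Q_a$, by the choice of $m_j$. It contains no point of the support of $Q_i$ for $i>j$, because $s\geq m_i$ there. So $Z_j$ is the set where $Q_j$ attains its maximum. In particular, it is compact and nonempty, and $\Phi(Z_j)\subset D_j$.

By \eqref{kernel},
$$\sigma_j(x):=\cos d(\iota(x),Z_j)=\max_{y\in\Phi(Z_j)}\langle x,y\rangle .$$
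For $x,x'\in S^a$, it follows that
$$\big|\sigma_j(x)-\sigma_j(x')-\langle x-x',y_j\rangle\big|\leq\tfrac c2\,|x-x'| .$$
If an isometry takes $\iota(x)$ to $\iota(x')$, then $\sigma_j(x)=\sigma_j(x')$ for every $j$. This gives $c|x-x'|\leq\frac c2|x-x'|$, and so $x=x'$.
\end{proof}

Theorem \ref{construction} and Proposition \ref{asym} prove the existence statements in Theorem \ref{main}(1).

\medskip\noindent\textbf{Proof of Theorem \ref{echo}:}
Take $a=n-2$, $b=1$, and $\psi_x=\mathrm{id}$ for all $x$. The metric in Theorem \ref{construction} is then the round metric, and Proposition \ref{asym} applies because $a\geq1$. \hfill$\square$

\medskip\noindent\textbf{Proof of Corollary \ref{homotopy}:}
For $n=5,6$, every homotopy sphere is standard \cite{KM63,Sm62}. For $n\geq7$, every homotopy sphere is a twisted sphere \cite{Sm62}, and Cerf's pseudo-isotopy theorem \cite{Ce70} gives $\Gamma^n_2=\Gamma^n_1$. In all cases the sphere is some $\Sigma_\psi$ with $a=1$. Apply Theorem \ref{construction} and Proposition \ref{asym}. \hfill$\square$

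\medskip
Some exotic spheres sound round along much larger sets.

\begin{examp}\label{hitchin}
Let $n\geq9$ with $n\equiv1$ or $2$ modulo $8$. Crowley, Schick and Steimle \cite{CSS18} proved that some class in $\pi_{n-7}\Diff(D^6,\partial)$ defines a homotopy $n$-sphere with nonzero $\alpha$-invariant. This manifold has no metric of positive scalar curvature \cite{Hi74}. Nevertheless, it has a metric with a round sphere of codimension $7$.
\end{examp}

\begin{rem}
By \eqref{kernel}, the heat kernel between any two points of $\iota(S^a)$ is also the round one. So even the full heat kernel on a submanifold of codimension $7$ does not determine the smooth structure. By contrast, the heat kernel on an open set determines a closed manifold up to isometry, as the boundary control method shows (see \cite{KKL01} for the method).
\end{rem}

\section{Non-existence results}

We now show that a round sphere forces the structure used in Section 2. For $l\geq0$, let $d_l$ be the multiplicity of the eigenvalue $l(l+n-1)$ of $-\Delta$ on $S^n$. Let $\varphi_l(\theta)$ be the corresponding zonal function of the polar angle, with $\varphi_l(0)=1$.

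For $p\in M$, let $E_l^p$ be the component of $\delta_p$ in $\ker(\Delta+l(l+n-1))$. Then $p$ is round precisely when $\delta_p$ has no other spectral components and
\begin{equation}\label{norm}
\|E_l^p\|_{L^2}^2=d_l/V\qquad\text{for all }l\geq0 .
\end{equation}
Since $E_0^p=1/\Vol(M)$, the existence of a round point implies $\Vol(M)=V$. On the unit sphere, $E^p_l=(d_l/V)\varphi_l$.

For $0<r<\pi$, let $c_l(r)$ be the integral of $\varphi_l$ over the polar cap of radius $r$ in $S^n$. For a round point $p$, define
$$u_r^p=\sum_{l\geq0}c_l(r)E_l^p .$$
On the unit sphere, this is the characteristic function of the cap. By \eqref{norm} and Parseval's identity, the series converges in $L^2(M)$, and
\begin{equation}\label{mass}
\int_Mu_r^p=\int_M(u_r^p)^2=m(r).
\end{equation}

\begin{lem}\label{support}
The function $u_r^p$ is supported in the closed ball $\overline{B}_r(p)$.
\end{lem}

\begin{proof}
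Put $\rho=(n-1)/2$. The Dirichlet--Mehler formula \cite[18.10.1]{DLMF} reads
$$\varphi_l(\theta)=C_n(\sin\theta)^{2-n}\int_0^\theta\cos((l+\rho)s)\,(\cos s-\cos\theta)^{(n-3)/2}\,ds .$$
Integrating over the cap and exchanging the order of integration, we obtain an integrable function $\beta_r$, independent of $l$, with
$$c_l(r)=\int_0^r\beta_r(s)\cos((l+\rho)s)\,ds .$$
Since $l(l+n-1)+\rho^2=(l+\rho)^2$, it follows that
$$u_r^p=\int_0^r\beta_r(s)\cos\big(s\sqrt{\rho^2-\Delta}\,\big)\delta_p\,ds$$
as distributions. The equation $\partial_s^2u=\Delta u-\rho^2u$ has propagation speed one, which proves the claim.
\end{proof}

The next statement resembles a maximal diameter theorem, with a spectral hypothesis at two points in place of a curvature bound.

\begin{prop}\label{antipodal}
Let $p$ and $q$ be round points with $d(p,q)\geq\pi$. Then $d(p,\cdot)\leq\pi$ on $M$, and
$$f:=\cos d(p,\cdot)=\frac{V}{n+1}\,E_1^p .$$
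In particular, $f$ is smooth, $\Delta f=-nf$, and $|\nabla f|^2=1-f^2$.
\end{prop}

\begin{proof}
Fix $0<r<\pi$, and put $u=u_r^p$ and $v=u_{\pi-r}^q$. By Lemma \ref{support}, their supports meet at most in the distance sphere $\{d(p,\cdot)=r\}$, which has measure zero. Hence $uv=0$ almost everywhere, and \eqref{mass} gives
$$\int_M(1-u-v)^2=V-m(r)-m(\pi-r)=0 .$$
Now $v$ vanishes on $B_r(p)$, and $u$ vanishes outside $\overline B_r(p)$. Therefore $u_r^p$ is the characteristic function of $B_r(p)$. In particular, $\Vol\,B_r(p)=m(r)$. This tends to $\Vol(M)$ as $r\to\pi$, so $d(p,\cdot)\leq\pi$.

For $0\leq\theta\leq\pi$ we have $1+\cos\theta=\int_\theta^\pi\sin r\,dr$. Consequently,
$$1+f=\int_0^\pi u_r^p\,\sin r\,dr=\sum_{l\geq0}\Big(\int_0^\pi c_l(r)\sin r\,dr\Big)E_l^p .$$
The coefficients do not depend on $M$, so we may compute them on the unit sphere. There $1+\cos\theta=VE_0^p+\frac V{n+1}E_1^p$. This proves the formula for $f$, and shows that $f$ is a smooth eigenfunction. Finally, $|\nabla d(p,\cdot)|=1$ almost everywhere, so $|\nabla f|^2=1-f^2$ holds everywhere by continuity.
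\end{proof}

\begin{prop}\label{structure}
If $\iota:S^a\to M$ is a round $a$-sphere, then there is a smooth map $\Phi:M\to\R^{a+1}$ such that
$$\cos d(\iota(x),\cdot)=\langle x,\Phi\rangle\quad(x\in S^a),\qquad \langle\nabla\Phi_i,\nabla\Phi_j\rangle=\delta_{ij}-\Phi_i\Phi_j .$$
\end{prop}

\begin{proof}
Proposition \ref{antipodal} applies to each pair $\iota(x),\iota(-x)$. Hence $f_x=\cos d(\iota(x),\cdot)$ equals $\frac V{n+1}E_1^{\iota(x)}$. Since $E_1^{\iota(x')}$ reproduces the value at $\iota(x')$ of any function in its eigenspace,
$$\int_Mf_xf_{x'}=\frac V{n+1}\,f_x(\iota(x'))=\frac V{n+1}\,\langle x,x'\rangle .$$
Let $\Phi_i$ be the function $f_x$ for $x$ the $i$-th standard basis vector. The last identity shows that $f_x-\sum_ix_i\Phi_i$ has $L^2$ norm zero for every $x\in S^a$. So $f_x=\langle x,\Phi\rangle$. The second assertion follows by polarizing $|\nabla f_x|^2=|x|^2-f_x^2$.
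\end{proof}

\medskip\noindent\textbf{Proof of Theorem \ref{main}:}
The existence statements were proved in Section 3. Conversely, let $\iota$ be a round $a$-sphere in $(M,g)$ with $a\leq n-1$. Put $b=n-a-1$ and $S=\iota(S^a)$, and let $\Phi$ be given by Proposition \ref{structure}.

We have $|\Phi|\leq1$. For $x\in S^a$, the equation $\Phi(q)=x$ holds only for $q=\iota(x)$. The point $\iota(x)$ is a nondegenerate maximum of $\langle x,\Phi\rangle=\cos d(\iota(x),\cdot)$, so $\iota$ is smooth by the implicit function theorem. As $\Phi\circ\iota$ is the inclusion of $S^a$, the map $\iota$ is an embedding.

The matrix $(\delta_{ij}-y_iy_j)$ is the inverse of the hemisphere metric $g_B$. Thus
$$\Phi:M\setminus S\longrightarrow(B,g_B)$$
is a proper Riemannian submersion, and hence a smooth fiber bundle.

If $b=0$, this map is a local isometry. Then $M$ has constant curvature one on a dense set, and so everywhere. Since $\Vol(M)=V$, it is the unit sphere. This proves (2).

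Now let $b\geq1$. Minimizing $d(\iota(x),q)$ over $x$, we find that $d(q,S)=\arccos|\Phi(q)|$. When $\Phi(q)\neq0$, the nearest point of $S$ is $\iota(\Phi(q)/|\Phi(q)|)$. So for small $\varepsilon>0$, the set
$$T=\{|\Phi|\geq\cos\varepsilon\}$$
is a normal disc bundle of $S$, with projection $\Phi/|\Phi|$. Its boundary is the restriction of the bundle $\Phi$ to the sphere $\{|y|=\cos\varepsilon\}$. It follows that the fiber of $\Phi$ is $S^b$. Since the disc $\{|y|\leq\cos\varepsilon\}$ is contractible, the closure of $M\setminus T$ is the trivial bundle $D^{a+1}\times S^b$.

In particular, the normal sphere bundle of $S$ is trivial as a smooth bundle. By \eqref{split}, the inclusion $O(b+1)\to\Diff(S^b)$ is injective on homotopy groups, including $\pi_0$. Hence the normal vector bundle of $S$ is trivial as well, and $T\cong S^a\times D^{b+1}$ over $S^a$. The two pieces of $M$ are glued by a diffeomorphism of $S^a\times S^b$ that covers the identity of $S^a$. Thus $M$ is diffeomorphic to some $\Sigma_\psi$, which belongs to $\Gamma^n_{a+1}$. \hfill$\square$

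\medskip
The following complements Example \ref{hitchin}.

\begin{cor}
A closed connected Riemannian manifold that contains a round sphere of codimension $1$, $2$, $3$ or $4$ is diffeomorphic to the standard sphere.
\end{cor}

\begin{proof}
Codimension one is covered by Theorem \ref{main}(2). In the other cases $1\leq b\leq3$. Then $\Diff(D^b,\partial)$ is contractible: this is elementary for $b=1$, and due to Smale \cite{Sm59} for $b=2$ and to Hatcher \cite{Ha83} for $b=3$. So every $\Sigma_\psi$ is standard.
\end{proof}

\section{Cospectral points on homogeneous spaces}

A single circle action is enough to destroy the similarity of two points while keeping their sound.

\begin{prop}\label{circle}
Let $(M,g)$ be closed and connected, of dimension $n\geq3$. Suppose that a nontrivial isometric circle action fixes two distinct points $p$ and $q$. Then there is a metric $g'$ with the same counting functions $N_p$ and $N_q$ as $g$, for which $p$ and $q$ are not similar.
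\end{prop}

\begin{proof}
We may assume that the action is effective, so that it is free on an open dense set $U$. On $U$, write
$$g=g_Q+w^2\vartheta^2,$$
where $g_Q$ is the metric of $Q=U/S^1$, the function $w$ is positive on $Q$, and $\vartheta$ is a connection form. The functions $d(p,\cdot)$ and $d(q,\cdot)$ are invariant. Choose a small ball $D\subset Q$, close to the image of $p$, with
$$\sup_Dd(p,\cdot)<\inf_Dd(q,\cdot).$$
Since $\dim Q\geq2$, there is a $1$-form $\alpha$, compactly supported in $D$, with $d\alpha\not\equiv0$. For $R>0$, let
$$g'=g_Q+w^2(\vartheta+R\alpha)^2$$
on $U$, and let $g'=g$ elsewhere. This is a smooth invariant metric.

The metrics $g$ and $g'$ have the same Riemannian measure and the same Laplacian on invariant functions. Their heat semigroups therefore agree on invariant functions. The measures $\delta_p$ and $\delta_q$ are limits of smooth invariant probability densities. Hence $K(t,p,\cdot)$ and $K(t,q,\cdot)$ are the same for both metrics, and so are $N_p$ and $N_q$. The two metrics also induce the same distance on $M/S^1$, so the distance functions from the fixed points $p$ and $q$ are unchanged.

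By O'Neill's formula,
$$\scal_{g'}=\scal_g-\tfrac14w^2\sum_{i,j}\Big((d\vartheta+R\,d\alpha)(E_i,E_j)^2-d\vartheta(E_i,E_j)^2\Big),$$
where $\{E_i\}$ is an orthonormal frame of $g_Q$. For large $R$, the set $Z$ where $\scal_{g'}$ attains its minimum lies over $D$. Then $d(p,Z)<d(q,Z)$. Every isometry of $g'$ preserves $Z$, so none takes $p$ to $q$.
\end{proof}

\medskip\noindent\textbf{Proof of Theorem \ref{homog}:}
Write $M=G/H$, with $G$ compact, connected and acting effectively. Since $M$ is simply connected, $H$ is connected.

If $H$ is nontrivial, take an invariant metric and a circle in $H$. This circle fixes the base point. By the localization formula \cite{AB84}, a circle action on a closed oriented manifold of positive dimension cannot have exactly one fixed point. So there is a second one.

If $H$ is trivial, then $M=G$ is not abelian. Take a bi-invariant metric, and let a non-central circle act by conjugation. It fixes each of its own elements.

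In both cases the metric is homogeneous, so all points are cospectral. Proposition \ref{circle} completes the proof. \hfill$\square$

\medskip
The perturbations in Propositions \ref{asym} and \ref{circle} need a base of dimension at least two. They leave the following case undecided.

\begin{prob}
Is there a smooth metric on $S^2$ with two cospectral, non-similar points?
\end{prob}

\begin{thebibliography}{WWX24}

\bibitem[AB84]{AB84} M. F. Atiyah and R. Bott, \emph{The moment map and equivariant cohomology}, Topology \textbf{23} (1984), 1--28.

\bibitem[Be78]{Be78} A. L. Besse, \emph{Manifolds all of whose geodesics are closed}, Springer, 1978.

\bibitem[Be87]{Be87} A. L. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem[CDS24]{CDS24} L. F. Cavenaghi, J. M. do \'O and L. D. Speran\c{c}a, \emph{Hearing exotic smooth structures}, arXiv:2402.10106.

\bibitem[Ce70]{Ce70} J. Cerf, \emph{La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ. Math. IH\'ES \textbf{39} (1970), 5--173.

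\bibitem[CSS18]{CSS18} D. Crowley, T. Schick and W. Steimle, \emph{The Gromoll filtration, Toda brackets and positive scalar curvature}, J. Topol. \textbf{11} (2018), 1077--1111.

\bibitem[DLMF]{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Chapter 18.

\bibitem[FKX26]{FKX26} S. Fan, S.-L. Kong and Y. Xi, \emph{Hidden symmetries and echolocation}, arXiv:2611.20007.

\bibitem[Go01]{Go01} C. S. Gordon, \emph{Isospectral deformations of metrics on spheres}, Invent. Math. \textbf{145} (2001), 317--331.

\bibitem[Gr66]{Gr66} D. Gromoll, \emph{Differenzierbare Strukturen und Metriken positiver Kr\"ummung auf Sph\"aren}, Math. Ann. \textbf{164} (1966), 353--371.

\bibitem[Ha83]{Ha83} A. Hatcher, \emph{A proof of the Smale conjecture, $\Diff(S^3)\simeq O(4)$}, Ann. of Math. \textbf{117} (1983), 553--607.

\bibitem[Hi74]{Hi74} N. Hitchin, \emph{Harmonic spinors}, Adv. Math. \textbf{14} (1974), 1--55.

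\bibitem[KKL01]{KKL01} A. Katchalov, Y. Kurylev and M. Lassas, \emph{Inverse boundary spectral problems}, Chapman \& Hall/CRC, 2001.

\bibitem[KM63]{KM63} M. Kervaire and J. Milnor, \emph{Groups of homotopy spheres: I}, Ann. of Math. \textbf{77} (1963), 504--537.

\bibitem[Mo65]{Mo65} J. Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. \textbf{120} (1965), 286--294.

\bibitem[QT15]{QT15} C. Qian and Z. Z. Tang, \emph{Isoparametric functions on exotic spheres}, Adv. Math. \textbf{272} (2015), 611--629.

\bibitem[Sm59]{Sm59} S. Smale, \emph{Diffeomorphisms of the $2$-sphere}, Proc. Amer. Math. Soc. \textbf{10} (1959), 621--626.

\bibitem[Sm62]{Sm62} S. Smale, \emph{On the structure of manifolds}, Amer. J. Math. \textbf{84} (1962), 387--399.

\bibitem[WWX24]{WWX24} X. Wang, E. L. Wyman and Y. Xi, \emph{Hearing the shape of a drum by knocking around}, arXiv:2407.18797.

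\bibitem[WX23]{WX23} E. L. Wyman and Y. Xi, \emph{Can you hear your location on a manifold?}, arXiv:2304.04659.

\end{thebibliography}

\end{document}
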